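\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathbb I}
\newcommand{\K}{\mathbb K}
\newcommand{\bq}{\mathfrak q}
\newcommand{\bqf}{\mathbf q}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\uf}{\mathfrak u}
\newcommand{\mf}{\mathfrak m}
\newcommand{\fO}{\mathfrak O}
\newcommand{\wfO}{\underline{\mathfrak O}}
\newcommand{\wb}{\underline{\beta}}
\newcommand{\Ub}{\mathbf U}
\newcommand{\oU}{\overline{\mathbf U}}
\newcommand{\oB}{\overline{B}}
\newcommand{\Acf}{\mathcal A}
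\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\HC}{\operatorname{HC}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[The Frobenius extension for super quantum groups]
{A short proof of the Frobenius extension for super quantum groups of divided powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Angiono and Vay attached quantum groups of divided powers to the one-parameter families of Nichols algebras of diagonal type, and proved that each of them is an extension of the enveloping algebra of a semisimple Lie algebra by a small quantum group. We give a short and uniform proof of this theorem. Locally at the root of unity, the divided power form arises from the De Concini--Kac form by dividing finitely many elements, central after specialization, by a uniformizer. Their commutators are controlled by the injectivity of the Harish-Chandra projection on the center of a Drinfeld double. The only computations are a formula in rank one and the expansion of a quantum Serre relation. We also determine the group of group-like elements, with no extra condition on the order of the root of unity.
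\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a semisimple Lie algebra and $\xi$ a root of unity of suitable order. Three Hopf algebras are attached to these data: the De Concini--Kac algebra \cite{DK}, which has a large center; its finite-dimensional quotient, the small quantum group; and Lusztig's algebra of divided powers. Lusztig \cite{Lu} showed that the third one maps onto $U(\g)$, and that the second one is the Hopf kernel of this \emph{quantum Frobenius morphism}.

Angiono and Vay \cite{AV} extended this picture to the braiding matrices $\bq$ of finite-dimensional Nichols algebras that belong to a one-parameter family $\bqf$ and satisfy the centrality condition \eqref{eq:H2}. The families are those of Cartan type, those of super type, $\mathfrak{wk}(4)$ and $\mathfrak{br}(2)$. They define a Hopf algebra $\Ub_\bq$ of divided powers, with a subalgebra $\uf_\bq$ generated by the Chevalley generators and the torus. Their main result \cite[Theorem 4.10]{AV} is an extension of Hopf algebras
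\begin{equation}\label{eq:main}
\uf_\bq\lhook\joinrel\longrightarrow \Ub_\bq\overset{\Fr}{\longrightarrow} U(\g_\bq),
\end{equation}
where $\g_\bq$ is the semisimple Lie algebra determined by the Cartan roots of $\bq$.

\medbreak

The purpose of this paper is to give a short proof of \eqref{eq:main}, under the same hypotheses and for the same algebra $\Ub_\bq$; see Theorem \ref{thm:main}. We work over the local ring of the parameter at $\xi$, with uniformizer $h$. Let $B$ be the De Concini--Kac form and $D_\bq$ the Drinfeld double of the Nichols algebra, a quotient of $B$. The argument rests on two facts.

\begin{enumerate}[leftmargin=*,label=\rm{(\roman*)}]
\item\label{it:i} For a Cartan root $\beta$, the elements $hE_\beta^{(N_\beta)}$ and $hF_\beta^{(N_\beta)}$ lie in $B$ and are central modulo $h$. Hence the divided powers act on $B$ by derivations.
\item\label{it:ii} A central element of $D_\bq$ is determined by its Harish-Chandra projection. In particular, it vanishes if it is homogeneous of nonzero degree.
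\end{enumerate}

The Leibniz rule and \ref{it:i} give the PBW bases and the normality of $\uf_\bq$. Since derivations preserve the center, \ref{it:ii} applies to $h$ times the commutator of any two divided powers. It shows that these commutators are at most linear in the divided powers and in certain toral elements, with coefficients in $B$. The triangular decomposition and a Lie algebra $\g$ result at once. Finally, $\g$ is spanned by copies of $\mathfrak{sl}_2$, and its grading forces it to be $\g_\bq$.

From the theory of quantum groups we use only results over a field: the basic structure of the double, Heckenberger's Lusztig isomorphisms \cite{H}, and the PBW theorem of Heckenberger and Yamane \cite{HY}. They are stated in Section \ref{sec:background}.

\medbreak

We now compare with earlier proofs. The one in \cite{AV} develops a calculus of quantum brackets, uses the orthogonality and the straightening relations of PBW monomials, and verifies the Chevalley relations in the quotient. For the positive part it relies on the theory of distinguished pre-Nichols algebras \cite{An,AAY}, on the extension of braided Hopf algebras of \cite{AAR1}, and on the identification of its cokernel in \cite{AAR2}. None of this is needed here.

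Finkelberg, Travkin, Wan and Yang \cite{FTWY} construct Frobenius morphisms for the basic classical Lie superalgebras. Their integral forms are built through rank two computations, family by family. They identify the quotient by means of its PBW basis, its primitive elements and a bracket in rank one, and our last step is of the same kind. Both papers contain results that we do not address: the triangular decomposition over rings that are not local and, in \cite{FTWY}, Frobenius morphisms without condition \eqref{eq:H2}. The plan of proving normality first and identifying the quotient afterwards was used by Lentner \cite{Le} for the positive parts of Lusztig's algebras.

The tools also have a history. The derivations in \ref{it:i} are those of the quantum coadjoint action \cite{DK}, \cite[\S 11]{DP}; they are studied for the present families in \cite{AAY}. Statements like \ref{it:ii} belong to Harish-Chandra theory, see \cite{BY} for generalized quantum groups; we include a direct proof. Adjoining $h^{-1}J$ for a Hopf ideal $J$ is a variant of Drinfeld's functor in the quantum duality principle \cite{Ga}. Our contribution is to show that \ref{it:i} and \ref{it:ii} suffice for the whole theorem.

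\medbreak

Section \ref{sec:background} fixes the hypotheses and lists the results we quote. Section \ref{sec:integral} describes the divided power form over the local ring. In Section \ref{sec:specialization} we specialize and prove \eqref{eq:main}. There we also compute the group-like elements of $\Ub_\bq$, removing the hypothesis on $\ord\xi$ in \cite[Lemma 4.14]{AV}, and recover the Lusztig isomorphisms.

\section{Background}\label{sec:background}

Let $\Bbbk$ be a subfield of $\mathbb C$, $\xi\in\Bbbk$ a root of unity, $\K=\Bbbk(\nu)$ and $\I=\{1,\dots,\theta\}$. Fix a matrix $\bqf=(\bqf_{ij})_{i,j\in\I}$ whose entries are units of $\Bbbk[\nu^{\pm1}]$, and put $\bq=\bqf(\xi)$. As in \cite{AV}, the symbol $\dag$ stands for either $\bqf$ or $\bq$, and the base field is $\K$ or $\Bbbk$ accordingly. We regard $\dag$ as a bicharacter on $\Z^\I=\bigoplus_i\Z\alpha_i$ and write $\dag_\beta=\dag(\beta,\beta)$. We set $(n)_q=1+\dots+q^{n-1}$ and $(n)^!_q=(1)_q\cdots(n)_q$.

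\subsection{Drinfeld doubles}\label{subsec:doubles}

The facts recalled here are in \cite[\S\S 4--5]{H} and \cite[\S 3]{HY}, where our $L_i^{-1}$ is called $L_i$. Let $G\simeq\Z^{2\theta}$ be the free abelian group on $K_i,L_i$, $i\in\I$. For $\lambda=\sum n_i\alpha_i$ put $K_\lambda=\prod K_i^{n_i}$ and $L_\lambda=\prod L_i^{n_i}$. The double $D_\dag$ is generated by $G$ and elements $E_i$, $F_i$ of degrees $\alpha_i$, $-\alpha_i$. The group $G$ has degree $0$, and for $x$ of degree $\mu$ we have
\begin{equation}\label{eq:rels}
K_\lambda x=\dag(\lambda,\mu)xK_\lambda,\qquad L_\lambda x=\dag(\mu,\lambda)xL_\lambda,\qquad [E_i,F_j]=\delta_{ij}(K_i-L_i^{-1}).
\end{equation}
The remaining relations are those of the Nichols algebras $D_\dag^+=\langle E_i\rangle$ and $D_\dag^-=\langle F_i\rangle$. Multiplication gives $D_\dag\simeq D^-_\dag\otimes D^0_\dag\otimes D^+_\dag$, where $D^0_\dag$ is the group algebra of $G$. There is an antiautomorphism $\Omega$ that fixes $G$ and exchanges $E_i$ with $F_i$. The algebra $D_\dag$ is a pointed Hopf algebra with group $G$, and
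\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes L_i^{-1}+1\otimes F_i .
\]

The Hopf skew-pairing with $\langle F_i,E_j\rangle=\delta_{ij}$ and $\langle L_i,K_j\rangle=\dag_{ji}^{-1}$ satisfies
\begin{equation}\label{eq:pairing}
\langle yy',x\rangle=\langle y,x_{(1)}\rangle\langle y',x_{(2)}\rangle,\qquad
\langle y,xx'\rangle=\langle y_{(2)},x\rangle\langle y_{(1)},x'\rangle,
\end{equation}
and $\langle yL_\lambda,xK_\mu\rangle=\langle y,x\rangle\langle L_\lambda,K_\mu\rangle$ for $y\in D^-_\dag$, $x\in D^+_\dag$. It is nondegenerate on $D_\dag^-\times D_\dag^+$. Thus $D^\pm_\dag$ are the quotients of the free algebras by the radicals of the corresponding pairing.

Define $\partial_i\colon D^+_\dag\to D^+_\dag$ by $\langle y,\partial_ix\rangle=\langle F_iy,x\rangle$, and put $\partial_i'=\Omega\partial_i\Omega$. For $x\in D_\dag^+$ and $y\in D_\dag^-$,
\begin{equation}\label{eq:skew}
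[x,F_i]\in -L_i^{-1}\partial_i(x)+D_\dag^+K_i,\qquad [E_i,y]\in-\partial_i'(y)L_i^{-1}+K_iD_\dag^- .
\end{equation}
By nondegeneracy, only the scalars are killed by all the $\partial_i$, or by all the $\partial'_i$.

The \emph{Harish-Chandra projection} $\HC\colon D_\dag\to D^0_\dag$ is the projection along $\sum_i F_iD_\dag+\sum_i D_\dag E_i$. It is $D^0_\dag$-linear on both sides and kills homogeneous elements of nonzero degree. Induction on the length of a word $y$ in the $F_i$, using \eqref{eq:skew}, shows that $\HC(xy)$ is a polynomial in the $K_i$ and $L_i^{-1}$, and that
\begin{equation}\label{eq:pairHC}
\langle y,x\rangle=\HC(xy)\big|_{K_i=0,\ L_i^{-1}=-1},\qquad x\in D^+_\dag,\ y\in D^-_\dag .
\end{equation}

\subsection{Root systems, Lusztig isomorphisms and PBW bases}\label{subsec:roots}

Our first hypothesis is:
\begin{equation}\label{eq:H1}
\dim D^+_\bq<\infty,\text{ and $\bqf$ and $\bq$ have the same root system }\varDelta=\varDelta_+\cup-\varDelta_+ .
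\end{equation}
Then $N_\beta=\ord\bq_\beta$ satisfies $2\le N_\beta<\infty$ for all $\beta\in\varDelta$. The Cartan matrix of $\dag$ has $c_{ii}=2$ and
\begin{equation}\label{eq:cij}
-c_{ij}=\min\{n\in\N_0: (n+1)_{\dag_{ii}}(1-\dag_{ii}^n\dag_{ij}\dag_{ji})=0\},\qquad i\ne j .
\end{equation}
The Serre relation $(\ad_cE_i)^{1-c_{ij}}E_j=0$ holds in $D_\dag^+$. Put $s_i(\alpha_j)=\alpha_j-c_{ij}\alpha_i$ and $\rho_i(\dag)=\dag(s_i\,\cdot\,,s_i\,\cdot\,)$. The root system determines the Cartan matrix, and $\rho_i(\dag)$ has root system $s_i(\varDelta)$ \cite[\S2]{HY}. So $\bqf$ and $\bq$ have the same Cartan matrix, and \eqref{eq:H1} is inherited by $\rho_i(\bqf)$. We shall use the following two theorems.

\begin{enumerate}[leftmargin=*,label=\rm{(\Alph*)}]
\item\label{it:T} \cite[Theorem 6.11]{H} There are algebra isomorphisms $T_i\colon D_{\rho_i(\dag)}\to D_\dag$ that send degree $\lambda$ to degree $s_i\lambda$, $K_\lambda$ to $K_{s_i\lambda}$ and $L_\lambda$ to $L_{s_i\lambda}$. The values of $T_i^{\pm1}$ on the generators are given by formulas that depend only on the Cartan matrix. Their coefficients are integral polynomials in the $\dag_{jk}^{\pm1}$ and in the inverses of the scalars
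\begin{equation}\label{eq:lambda}
(-c_{ij})^!_{p_{ii}}\prod_{0\le s<-c_{ij}}(p_{ii}^sp_{ij}p_{ji}-1),\qquad p\in\{\dag,\rho_i(\dag)\},\ j\ne i,
\end{equation}
which are nonzero by \eqref{eq:cij}.

\item\label{it:PBW} \cite[Theorems 4.5 and 4.9]{HY} Fix a reduced expression $s_{i_1}\cdots s_{i_\ell}$ of the longest element of the Weyl groupoid. The elements $\beta=s_{i_1}\cdots s_{i_{k-1}}(\alpha_{i_k})$, $1\le k\le\ell$, enumerate $\varDelta_+$. The root vectors $E_\beta=T_{i_1}\cdots T_{i_{k-1}}(E_{i_k})$ and $F_\beta=T_{i_1}\cdots T_{i_{k-1}}(F_{i_k})$ lie in $D_\dag^+$ and $D^-_\dag$. The ordered monomials $\prod E_\beta^{r_\beta}$ with $0\le r_\beta<\ord\dag_\beta$ form a basis of $D^+_\dag$, and likewise for $D_\dag^-$.
\end{enumerate}

In particular $[E_\beta,F_\beta]=K_\beta-L_\beta^{-1}$. By induction, with $q=\dag_\beta$,
\begin{equation}\label{eq:rank1}
[E_\beta,F_\beta^n]=(n)_q\,F_\beta^{n-1}(q^{1-n}K_\beta-L_\beta^{-1}).
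\end{equation}

\subsection{Cartan roots}\label{subsec:cartan}

Let $\fO$ be the set of roots $\beta$ for which $\bqf_\beta$ is not constant, or equivalently has infinite order, and let $\fO_+=\fO\cap\varDelta_+$. In the families considered in \cite{AV} these are exactly the Cartan roots of $\bq$ \cite[Remark 4.1]{AAY}. For $\beta\notin\fO$ we have $\bqf_\beta=\bq_\beta$. Put
\[
\wb=N_\beta\beta,\qquad \wfO=\{\wb:\beta\in\fO\},\qquad \Lambda=\Z\wfO\subseteq\Z^\I .
\]
Roots are primitive vectors of $\Z^\I$, so $\beta\mapsto\wb$ is injective. Our second and last hypothesis is the centrality condition of \cite{AV}, which is also inherited by $\rho_i(\bqf)$:
\begin{equation}\label{eq:H2}
\bq(\mu,\wb)=1\qquad\text{for all }\mu\in\Z^\I,\ \beta\in\fO .
\end{equation}

The set $\wfO$ is a root system, possibly empty \cite[Theorem 3.7]{AAR2}, and $\g_\bq$ denotes the split semisimple Lie algebra over $\Bbbk$ with this root system. We quote this only to name $\g_\bq$; it is proved again in Proposition \ref{prop:lie}.

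\subsection{Restricting scalars}\label{subsec:scalars}

Let $R$ be the localization of $\Bbbk[\nu]$ at $\nu=\xi$. It is a discrete valuation ring with uniformizer $h=\nu/\xi-1$ and residue field $\Bbbk$. Write $U=D_\bqf$. Let $B^+$, $B^-$, $B^0$ and $B$ be the $R$-subalgebras of $U$ generated by the $E_i$, by the $F_i$, by $G$, and by all of these, respectively. Put $\oB=B/hB$.

The homogeneous components of $B^\pm$ are free of finite rank, and \eqref{eq:rels} gives $B\simeq B^-\otimes_RB^0\otimes_RB^+$. Thus $B$ is a Hopf $R$-algebra, presented by \eqref{eq:rels} and the relations of $B^0$ and $B^\pm$, and $B\cap U^\pm=B^\pm$. The projection $\HC$ maps $B$ to $B^0$ and descends to $\oB$. The pairing takes values in $R$ on $B^-\times B^+$. An element of the free $R$-algebra that lies in the radical for $\bqf$ specializes to an element of the radical for $\bq$. Hence there is a surjection
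\[
\varpi\colon B\longrightarrow D_\bq,\qquad \nu\mapsto\xi,
\]
compatible with $\HC$, the pairing and the Hopf structures.

The scalars \eqref{eq:lambda} for $\bqf$ specialize to those for $\bq$, so they are units of $R$. Therefore the $T_i$ restrict to isomorphisms between the forms $B$, and they commute with $\varpi$. In particular $E_\beta\in B^+$ and $F_\beta\in B^-$, and $\varpi$ maps them to the root vectors of $D_\bq$.

\section{Divided power integral forms}\label{sec:integral}

Let $\Acf\subseteq R$ be a Noetherian subring that contains the $\bqf_{ij}^{\pm1}$ and over which $R$ is flat. The rings in \cite[Table 1]{AV} are of this kind whenever their specialization at $\xi$ in $\Bbbk$ is defined. Indeed, each is a localization of some $\Z[\zeta][\nu^d]$ with $\zeta^3=1$, and $\Bbbk[\nu]$ is flat over that ring. Let $U_\Acf^\pm$ be the $\Acf$-subalgebras of $U$ generated by the $E_i$ and by the $F_i$.

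\begin{definition}[{\cite[Definition 3.1]{AV}}]
The \emph{divided power form} $\Ub_\Acf$ is the $\Acf$-subalgebra of $U$ generated by $G$ and the dual modules
\[
\Ub^+_\Acf=\{x\in U^+:\langle U_\Acf^-,x\rangle\subseteq\Acf\},\qquad
\Ub^-_\Acf=\{y\in U^-:\langle y,U_\Acf^+\rangle\subseteq\Acf\}.
\]
For $\Acf=R$ we write simply $\Ub$ and $\Ub^\pm$. Note that $B^\pm\subseteq\Ub^\pm$.
\end{definition}

The specialization does not depend on $\Acf$, so we may work over $R$.

\begin{lemma}\label{lem:local}
We have $\Ub_\Acf\otimes_\Acf R\simeq\Ub$, and hence $\Ub_\Acf\otimes_\Acf\Bbbk\simeq\Ub/h\Ub$. Moreover, $\Ub$ is a Hopf $R$-subalgebra of $U$.
\end{lemma}

\begin{proof}
Let $Q$ be the fraction field of $\Acf$. The algebra $U$ and its pairing are defined over $Q$, say $U=U_Q\otimes_Q\K$. By nondegeneracy, $\Ub_\Acf\subseteq U_Q$ and $(\Ub^\pm_\Acf)_\mu\simeq\Hom_\Acf((U_\Acf^\mp)_{-\mu},\Acf)$. By flatness, $V\otimes_\Acf R$ embeds in $U_Q\otimes_\Acf R\subseteq U$ for every $\Acf$-submodule $V$ of $U_Q$. Duals of finitely presented modules commute with flat base change, so $R\,\Ub^\pm_\Acf=\Ub^\pm$. The first claim follows.

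For $x\in\Ub^+$ write $\Delta(x)=\sum x'K_{\deg x''}\otimes x''$ with $x',x''\in U^+$ homogeneous. For $y,y'\in B^-$, \eqref{eq:pairing} gives $\sum\langle y,x'\rangle\langle y',x''\rangle=\langle yy',x\rangle\in R$. Hence $\sum x'\otimes x''\in\Ub^+\otimes_R\Ub^+$. The antipode axiom and induction on the degree give $\mathcal S(x)\in\Ub$. The argument for $\Ub^-$ is the same.
\end{proof}

\subsection{Central elements}

We prove the two facts stated in the Introduction.

\begin{lemma}\label{lem:HC}
If $c\in D_\bq$ is central and $\HC(c)=0$, then $c=0$.
\end{lemma}

\begin{proof}
Suppose that $c\ne0$ is central, and write $c=\sum_{g\in G}c_g$ with $c_g\in D_\bq^-gD_\bq^+$. Let $w\colon G\to\Z$ be the homomorphism with $w(K_i)=0$ and $w(L_i^{-1})=1$. Among the $g$ with $c_g\neq0$, choose one with $w(g)$ maximal. Write $c_g=\sum_s y_sgx_s$ with the $y_s\in D_\bq^-$ linearly independent.

By \eqref{eq:skew}, $[c_{g'},F_i]$ has components only at $g'$, $g'K_i$ and $g'L_i^{-1}$. By maximality, the component of $[c,F_i]=0$ at $gL_i^{-1}$ is therefore $-\sum_s y_sgL_i^{-1}\partial_i(x_s)$. So all $\partial_i(x_s)$ vanish, the $x_s$ are scalars, and $c_g=yg$ with $y\in D_\bq^-$. In the same way, the component of $[E_i,c]=0$ at $gL_i^{-1}$ is $-\partial'_i(y)L_i^{-1}g$. So $y$ is a nonzero scalar. It is the coefficient of $g$ in $\HC(c)$, whence $\HC(c)\ne0$.
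\end{proof}

\begin{lemma}\label{lem:central}
For $\beta\in\fO_+$, the elements $E_\beta^{N_\beta}$ and $F_\beta^{N_\beta}$ are central in $\oB$. Also, $\bq(\lambda,\mu)=\bq(\mu,\lambda)=1$ for all $\lambda\in\Lambda$ and $\mu\in\Z^\I$.
\end{lemma}

\begin{proof}
It suffices to treat $\lambda=\wb$. Using the Lusztig isomorphisms we may assume that $\beta=\alpha_i$; put $N=N_\beta$. Since $\bqf_{ii}$ has infinite order, \eqref{eq:cij} gives $\bqf_{ij}\bqf_{ji}=\bqf_{ii}^{c_{ij}}$. With \eqref{eq:H2} we get $\bq_{ij}^N=\bq_{ji}^N=1$ for all $j$, which is the second claim. Next, \eqref{eq:cij} for $\bq$ gives $N\ge1-c_{ij}$ for $j\ne i$. By the Serre relation,
\[
0=(\ad_cE_i)^NE_j=\sum_{s=0}^N(-1)^s\bqf_{ij}^s\bqf_{ii}^{\binom s2}\binom Ns_{\!\bqf_{ii}}E_i^{N-s}E_jE_i^s\equiv E_i^NE_j-E_jE_i^N \pmod{hB}.
\]
In $\oB$ the element $E_i^N$ also commutes with $G$, with the $F_j$ for $j\ne i$, and with $F_i$, by the image of \eqref{eq:rank1} under $\Omega$. So it is central, and so is $F_i^N=\Omega(E_i^N)$.
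\end{proof}

For $\beta\in\fO_+$ and $\lambda\in\Lambda$ we define the following elements of $U$:
\[
e_\beta=\frac{E_\beta^{N_\beta}}{(N_\beta)^!_{\bqf_\beta}},\qquad
f_\beta=\frac{F_\beta^{N_\beta}}{(N_\beta)^!_{\bqf_\beta}},\qquad
t_\lambda=\frac{K_\lambda L_\lambda-1}{h}.
\]
Fix a basis $\lambda_1,\dots,\lambda_k$ of $\Lambda$, and let $\cX$ be the finite set of all $f_\beta$, $t_{\lambda_j}$ and $e_\beta$.

As $\bqf_\beta$ is a nonconstant monomial, $\bqf_\beta^{N_\beta}-1$ has a simple zero at $\xi$. So $(N_\beta)^!_{\bqf_\beta}$ is $h$ times a unit of $R$. By Lemma \ref{lem:central}, for every $x\in\cX$ the element $hx$ lies in $B$ and is central in $\oB$. Consequently
\begin{equation}\label{eq:der}
[x,B]\subseteq B\qquad\text{for all }x\in\cX .
\end{equation}
The derivation $[x,-]$ descends to $\oB$, where it preserves the center, as every derivation does.

Iterating \eqref{eq:rank1} modulo $UE_\beta$ gives $\HC(E_\beta^nF_\beta^n)=(n)^!_{\bqf_\beta}\prod_{j=0}^{n-1}(\bqf_\beta^{-j}K_\beta-L_\beta^{-1})$. Take $n=N_\beta$ and recall that $\bq_\beta$ has order $N_\beta$. We obtain a scalar $c_\beta\in\Bbbk^\times$ such that
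\begin{equation}\label{eq:kappa}
\HC\big(h[e_\beta,f_\beta]\big)\equiv\kappa_\beta:=c_\beta(K_{\wb}-L_{\wb}^{-1})\pmod{hB^0}.
\end{equation}

\subsection{Dual bases}

Below, $r$ and $s$ range over the tuples $(r_\beta)_{\beta\in\varDelta_+}$ with $0\le r_\beta<N_\beta$, while $m$ and $n$ range over $\N_0^{\fO_+}$. We write $E^r$, $F^s$, $e^m$, $f^n$ for the ordered monomials, and $|m|=\sum m_\beta$.

\begin{proposition}\label{prop:bases}
We have $B^+e^m\subseteq\Ub^+$ and $f^nB^-\subseteq\Ub^-$. The families
\[
\{E^re^m\},\qquad\{f^nF^s\},\qquad\{h^{|m|}E^re^m\},\qquad\{h^{|n|}f^nF^s\}
\]
are $R$-bases of $\Ub^+$, $\Ub^-$, $B^+$ and $B^-$, respectively.
\end{proposition}

\begin{proof}
Let $d_\beta=[e_\beta,-]$, and let $d^m$ be the ordered product of these derivations of $B$ that corresponds to $e^m$. For $y\in B^-$ we have $e^my\equiv d^m(y)$ modulo $\sum_i UE_i$. Hence
\begin{equation}\label{eq:move}
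\HC(b\,e^my)=\HC(b\,d^m(y))\in B^0\qquad\text{for all }b\in B^+ .
\end{equation}
By \eqref{eq:pairHC}, $be^m\in\Ub^+$.

We compute \eqref{eq:move} modulo $h$ for $b=E^r$ and $y=h^{|n|}f^nF^s$. If $c\in\oB$ is central, multiplication by $c$ preserves $\ker\HC=\sum_iF_i\oB+\sum_i\oB E_i$. So $\HC(cu)=\HC(c)\HC(u)$ for all $u\in\oB$.

Now $y$ is the product of $|n|$ central factors $hf_\gamma$ and of $F^s$. Expand $d^m(y)$ by the Leibniz rule. The derivatives of the central factors are again central. For reasons of degree, $\HC(hf_\gamma)=0$, and $\HC(d_\beta(hf_\gamma))=0$ if $\beta\ne\gamma$. So a term can contribute only if every central factor is differentiated. This is impossible if $|m|<|n|$. If $|m|=|n|$, each factor $hf_\gamma$ is differentiated exactly once, necessarily by $d_\gamma$, and $F^s$ is not differentiated. By \eqref{eq:kappa} we get
\[
\HC\big(E^re^m\cdot h^{|n|}f^nF^s\big)\equiv\delta_{m,n}\Big(\prod_{\beta\in\fO_+}m_\beta!\,\kappa_\beta^{m_\beta}\Big)\HC(E^rF^s)\qquad\text{if }|m|\le|n| .
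\]

Fix a degree $\mu$. By \ref{it:PBW} for $\bqf$, there are exactly $\dim U^+_\mu$ elements $E^re^m$ of degree $\mu$, and as many elements $h^{|n|}f^nF^s$ of degree $-\mu$. Consider their Gram matrix. The substitution in \eqref{eq:pairHC} sends $\kappa_\beta$ to $\pm c_\beta\neq0$. So modulo $h$ the matrix is block triangular, with one diagonal block for each $m$. That block is a nonzero multiple of the Gram matrix of the PBW bases of $D_\bq^\pm$ in degrees $\pm(\mu-\sum m_\beta\wb)$, which is invertible.

Hence the Gram matrix is invertible over $R$, and the two families are bases of mutually dual lattices $P^+\subseteq\Ub^+_\mu$ and $P^-\subseteq B^-_{-\mu}$. Since $\langle B^-,\Ub^+\rangle\subseteq R$, both inclusions are equalities.

The remaining claims follow by the mirror argument, with the derivations $[-,f_\beta]$, the central factors $he_\gamma$, and congruences modulo $\sum_iF_iU$.
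\end{proof}

\subsection{Triangular decomposition}

Put
\[
M=B+\sum_{x\in\cX}Bx,\qquad J=hM,\qquad \Ub^0=B^0[t_{\lambda_1},\dots,t_{\lambda_k}].
\]
By \eqref{eq:der}, $M$ is a $B$-bimodule and $J$ is an ideal of $B$. The identity
\begin{equation}\label{eq:tadd}
t_{\lambda+\mu}=t_\lambda+K_\lambda L_\lambda\,t_\mu
\end{equation}
shows that $t_\lambda\in M$ for all $\lambda\in\Lambda$. Lemma \ref{lem:HC} gives $\varpi(he_\beta)=\varpi(hf_\beta)=0$. Comparing the basis of $B$ from Proposition \ref{prop:bases} with the PBW basis of $D_\bq$, we see that
\begin{equation}\label{eq:kernel}
h^{-1}\ker\varpi=B+\sum_{\beta\in\fO_+}(Be_\beta+Bf_\beta)\subseteq M\cap\Ub .
\end{equation}
Therefore
\begin{equation}\label{eq:BJ}
B/J\simeq D_\bq/(K_\lambda L_\lambda-1:\lambda\in\Lambda).
\end{equation}
The next lemma is the key step.

\begin{lemma}\label{lem:key}
For all $x,x'\in\cX$ we have $[x,x']\in M$. Moreover,
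\begin{equation}\label{eq:ef}
[e_\beta,f_\beta]\in c_\beta L_{\wb}^{-1}t_{\wb}+h^{-1}\ker\varpi .
\end{equation}
\end{lemma}

\begin{proof}
The element $z=[x,hx']$ lies in $B$ and is central in $\oB$, because $hx'$ is. So $\varpi(z)$ is central in $D_\bq$. If $z$ has nonzero degree, then $\varpi(z)=0$ by Lemma \ref{lem:HC}, and $[x,x']\in M$ by \eqref{eq:kernel}.

If the degree is zero, then either $x$ and $x'$ lie in the commutative algebra $U^0$, or $\{x,x'\}=\{e_\beta,f_\beta\}$ for some $\beta$. In the second case, $\varpi([e_\beta,hf_\beta])-\kappa_\beta$ is central, and it is killed by $\HC$ by \eqref{eq:kappa}. So it is zero by Lemma \ref{lem:HC}. This is \eqref{eq:ef}.
\end{proof}

Set $M^0=B$ and $M^{-1}=0$, and for $d\ge1$ let $M^d$ be the span of the products of $d$ elements of $M$. For $p\in\N_0^k$ put $t^p=\prod_j t_{\lambda_j}^{p_j}$. We call $|n|+|p|+|m|$ the \emph{length} of the monomial $f^nt^pe^m$. By \eqref{eq:der} and Lemma \ref{lem:key},
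\begin{equation}\label{eq:gr}
\textstyle\bigoplus_{d\ge0}M^d/M^{d-1}\text{ is generated by $B$ and the classes of $\cX$, which are central.}
\end{equation}

\begin{theorem}\label{thm:triang}
The algebra $\Ub$ is generated by $M$, and multiplication is an isomorphism $\Ub^-\otimes_R\Ub^0\otimes_R\Ub^+\to\Ub$.
\end{theorem}

\begin{proof}
By \eqref{eq:kernel} and \eqref{eq:ef}, $t_{\wb}\in\Ub$ for $\beta\in\fO_+$. By \eqref{eq:tadd}, $t_\lambda\in\Ub$ for all $\lambda\in\Lambda$, so $M\subseteq\Ub$. Proposition \ref{prop:bases} now gives $\Ub=\bigcup_dM^d$.

By \eqref{eq:gr}, $M^d$ is spanned modulo $M^{d-1}$ by the elements $(f^nb^-)(gt^p)(b^+e^m)$ with $b^\pm\in B^\pm$, $g\in G$ and $|n|+|p|+|m|=d$. These lie in $\Ub^-\Ub^0\Ub^+$ by Proposition \ref{prop:bases}. Induction on $d$ gives surjectivity. The tensor product is torsion free over $R$, so injectivity follows from the triangular decomposition of $U$.
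\end{proof}

\section{The quantum group of divided powers}\label{sec:specialization}

Let $\oU=\Ub/h\Ub\simeq\Ub_\Acf\otimes_\Acf\Bbbk$. By Lemma \ref{lem:central}, the group-like elements $K_\lambda$, $\lambda\in\Lambda$, are central in $\oU$. The \emph{quantum group of divided powers} is the Hopf algebra
\[
\Ub_\bq=\oU/(K_\lambda-1:\lambda\in\Lambda).
\]
In \cite{AV} the ideal is generated by the $K_{\wb}-1$ with $\wb$ a simple root of $\wfO$. It is the same ideal, since the simple roots generate $\Lambda$. The \emph{small quantum group} $\uf_\bq$ is the image of $B$ in $\Ub_\bq$. It is a Hopf subalgebra, and we denote its augmentation ideal by $\mf$.

\subsection{First properties}

\begin{proposition}\label{prop:free}
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item\label{it:a} $\uf_\bq\simeq D_\bq/(K_\lambda-1,\,L_\lambda-1:\lambda\in\Lambda)$.
\item\label{it:b} $\Ub_\bq$ is a free left $\uf_\bq$-module with basis $\{f^nt^pe^m\}$.
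\item\label{it:c} $\Delta(M)\subseteq M\otimes_R B+B\otimes_R M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $g$ run over a set of representatives of $G$ modulo $\{K_\lambda L_\lambda:\lambda\in\Lambda\}$. The elements $t_j=t_{\lambda_j}$ are algebraically independent, and
\[
\Ub^0=\bigoplus_g g\,R\big[t_j,(1+ht_j)^{-1}:1\le j\le k\big].
\]
So the $gt^p$ form a basis of $\Ub^0/h\Ub^0$. By Proposition \ref{prop:bases} and Theorem \ref{thm:triang}, the elements
\begin{equation}\label{eq:basis}
f^nF^s\,g\,t^p\,E^re^m
\end{equation}
form a basis of $\oU$. The $F^sgE^r$ are among them, they span $B/J$ by \eqref{eq:BJ}, and $J\subseteq h\Ub$. Hence they form a basis of $B/J$, and the Hopf map $B\to\oU$ has kernel exactly $J$. It follows that $\Delta(J)\subseteq J\otimes_R B+B\otimes_R J$. Dividing by $h$ gives \ref{it:c}.

Let $\cF_d$ be the image of $M^d$ in $\oU$. By \eqref{eq:gr}, the products $F^sgE^r\cdot f^nt^pe^m$ of length $d$ span $\cF_d$ modulo $\cF_{d-1}$, and each is congruent modulo $\cF_{d-1}$ to the corresponding element \eqref{eq:basis}. By induction, $\cF_d$ is spanned by the elements \eqref{eq:basis} of length at most $d$. So the products are obtained from the basis \eqref{eq:basis} by a unitriangular change, and they form a basis too. That is, $\oU$ is a free left $B/J$-module on the $f^nt^pe^m$. Factoring out the central elements $K_\lambda-1\in B/J$ and using \eqref{eq:BJ}, we obtain \ref{it:a} and \ref{it:b}.
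\end{proof}

\begin{corollary}\label{cor:pointed}
The Hopf algebra $\Ub_\bq$ is pointed, and its group of group-like elements is $(\Z^\I/\Lambda)^2$.
\end{corollary}

\begin{proof}
By \ref{it:c}, the images of the $M^d$ form a coalgebra filtration of $\Ub_\bq$. So the coradical lies in $\uf_\bq$, and \ref{it:a} applies.
\end{proof}

\subsection{The quantum Frobenius morphism}

By \eqref{eq:der}, $[x,\mf]\subseteq\uf_\bq$ for $x\in\cX$. The counit kills commutators, so $[x,\mf]\subseteq\mf$. Since $\uf_\bq$ and $\cX$ generate $\Ub_\bq$, we conclude that
\begin{equation}\label{eq:normal}
\mf\,\Ub_\bq=\Ub_\bq\,\mf .
\end{equation}
Thus $H=\Ub_\bq/\mf\Ub_\bq$ is a $\Z^\I$-graded Hopf algebra. Let $\pi\colon\Ub\to H$ be the projection. It maps $b\in B$ to the scalar $\epsilon(b)(\xi)$. Let $\g$ be the span of $\pi(\cX)$. As $\epsilon(\cX)=0$, we have
\begin{equation}\label{eq:g}
\g=\pi(M)\cap\ker\epsilon .
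\end{equation}

\begin{proposition}\label{prop:lie}
The space $\g$ is a Lie algebra of primitive elements of $H$, and $H=U(\g)$. Moreover, $\g\simeq\g_\bq$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:key} and \eqref{eq:g}, $\g$ is closed under commutators. By Proposition \ref{prop:free}\ref{it:c}, $\Delta(\g)\subseteq H\otimes1+1\otimes H$. Applying the counit on each side shows that $\g$ consists of primitive elements. By Proposition \ref{prop:free}\ref{it:b}, the ordered monomials in $\pi(\cX)$ form a basis of $H$. So $\pi(\cX)$ is a basis of $\g$, and the Hopf map $U(\g)\to H$ is bijective.

Write $\mathsf e_\beta,\mathsf f_\beta,\mathsf t_\lambda$ for the images of $e_\beta,f_\beta,t_\lambda$. The Lie algebra $\g$ is graded by $\Lambda$. Its components of nonzero degree are the lines $\g_{\wb}=\Bbbk\mathsf e_\beta$ and $\g_{-\wb}=\Bbbk\mathsf f_\beta$. By \eqref{eq:tadd}, $\lambda\mapsto\mathsf t_\lambda$ is additive, so it identifies $\Lambda\otimes\Bbbk$ with $\h=\g_0$.

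Define a symmetric $\Z$-bilinear form by $(\lambda|\mu)=\deg_\nu\big(\bqf(\lambda,\mu)\bqf(\mu,\lambda)\big)$. For $\lambda\in\Lambda$, the monomial $\bqf(\lambda,\mu)\bqf(\mu,\lambda)$ takes the value $1$ at $\xi$, so it equals $(1+h)^{(\lambda|\mu)}$. By \eqref{eq:rels}, $[t_\lambda,x]=h^{-1}\big((1+h)^{(\lambda|\mu)}-1\big)xK_\lambda L_\lambda$ for $x$ of degree $\mu$. Also, by \eqref{eq:kernel}, the degree zero part of $\pi(h^{-1}\ker\varpi)$ is $\Bbbk1$, which meets $\g$ trivially. With \eqref{eq:ef} this gives
\begin{equation}\label{eq:lie}
[\mathsf t_\lambda,\mathsf x]=(\lambda|\mu)\,\mathsf x\quad(\mathsf x\in\g_\mu),\qquad [\mathsf e_\beta,\mathsf f_\beta]=c_\beta\,\mathsf t_{\wb}.
\end{equation}
Since $(\wb|\wb)=2N_\beta^2\deg_\nu\bqf_\beta\ne0$, the elements $\mathsf e_\beta,\mathsf t_{\wb},\mathsf f_\beta$ span a copy of $\mathfrak{sl}_2$. These copies span $\g$, so $\g=[\g,\g]$.

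The solvable radical $\mathfrak r$ of $\g$ is stable under all derivations \cite[Ch.~I, \S5]{Bo}, so it is graded. It meets each copy of $\mathfrak{sl}_2$ trivially, so $\mathfrak r\subseteq\h$. Then $[\mathfrak r,\g_\mu]\subseteq\mathfrak r\cap\g_\mu=0$ for $\mu\ne0$, and $\mathfrak r$ is central. Thus $\g$ is reductive \cite[Ch.~I, \S6]{Bo}. Being perfect, it is semisimple.

As the center of $\g$ is zero, \eqref{eq:lie} shows that $(\,\cdot\,|\,\cdot\,)$ is nondegenerate on $\Lambda\otimes\Bbbk$. So $\mu\mapsto(\,\cdot\,|\mu)$ identifies $\Lambda\otimes\Bbbk$ with $\h^*$. By \eqref{eq:lie} again, $\h$ is a splitting Cartan subalgebra whose set of roots is $\wfO$. Therefore $\g\simeq\g_\bq$.
\end{proof}

Let $\Fr\colon\Ub_\bq\to H\simeq U(\g_\bq)$ be the quotient map. We arrive at the main result.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:H1} and \eqref{eq:H2}. Then $\uf_\bq$ is a normal Hopf subalgebra of $\Ub_\bq$, and
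\[
\uf_\bq\lhook\joinrel\longrightarrow \Ub_\bq\overset{\Fr}{\longrightarrow} U(\g_\bq)
\]
is an extension of Hopf algebras. That is, $\Fr$ is surjective, $\ker\Fr=\Ub_\bq\mf$, and $\uf_\bq$ is the algebra of left, and of right, coinvariants of $\Fr$. The map $\Fr$ sends $E_\beta^{(N_\beta)}=e_\beta$ and $F_\beta^{(N_\beta)}=f_\beta$ to nonzero root vectors for $\wb$ and $-\wb$.
\end{theorem}

\begin{proof}
Only the normality and the statement on coinvariants remain. We use \cite[Proposition 3.4.3]{Mo}: if a Hopf algebra $C$ is faithfully flat, on one side, over a Hopf subalgebra $A$ whose augmentation ideal $A^+$ satisfies $CA^+=A^+C$, then $A$ is normal and equals the left and the right coinvariants of $C\to C/CA^+$. The hypotheses hold by Proposition \ref{prop:free}\ref{it:b} and \eqref{eq:normal}.
\end{proof}

\subsection{Lusztig isomorphisms}

The description \eqref{eq:BJ} of $J$ does not involve root vectors. This gives \cite[Theorems 4.12 and 4.15]{AV} at no extra cost.

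\begin{corollary}
The map $T_i$ induces an algebra isomorphism $\Ub_{\rho_i(\bq)}\to\Ub_\bq$ that takes $\uf_{\rho_i(\bq)}$ onto $\uf_\bq$, and a Hopf algebra isomorphism $U(\g_{\rho_i(\bq)})\to U(\g_\bq)$.
\end{corollary}

\begin{proof}
The map $T_i$ identifies the two forms $B$ and commutes with $\varpi$, and $s_i$ identifies the two lattices $\Lambda$. So $T_i$ identifies the ideals $J$ by \eqref{eq:BJ}, hence the bimodules $M$, and hence the forms $\Ub$ by Theorem \ref{thm:triang}. Since $T_i(K_\lambda)=K_{s_i\lambda}$, it descends to $\Ub_{\rho_i(\bq)}\to\Ub_\bq$. It commutes with the counits, as one sees on generators. So it descends to the quotients $H$, where it identifies the Lie algebras by \eqref{eq:g}.
\end{proof}

\subsection{An example}

We illustrate the result with the super type $\mathbf B(1|1)$, for which \cite[\S4.4]{AV} gives a full presentation. Take $\bqf_{11}=-1$, $\bqf_{12}=\bqf_{21}=\nu^{-1}$, $\bqf_{22}=\nu$, and $\xi$ of order $N\notin\{1,2,4\}$. The positive roots are $\alpha_1$, $\gamma=\alpha_1+\alpha_2$, $\alpha_1+2\alpha_2$ and $\alpha_2$. The corresponding values of $\bqf_\beta$ are $-1$, $-\nu^{-1}$, $-1$ and $\nu$. So $\fO_+=\{\gamma,\alpha_2\}$, and $\Lambda$ has basis $N'\gamma$, $N\alpha_2$, where $N'=\ord(-\xi^{-1})$. Since $(\gamma|\alpha_2)=0$, we get $\g_\bq\simeq\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. The group of group-like elements is $(\Z/N'\Z\times\Z/N\Z)^2$, and $\dim\uf_\bq=16(NN')^4$.

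\end{document}
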